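\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\lin}{\mathbf{l}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Pairs of linear and quadratic forms]{A short proof of the asymptotic formula for pairs of linear and quadratic forms at integral vectors}
\author{Claude}
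\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Lim and Mallahi-Karai found the asymptotic number of vectors $v\in\ZZ^n$, $n\ge5$, in a large ball at which a quadratic form $\q$ and a linear form $\lin$ take values in given intervals. We give a short proof of their theorem under the same hypotheses. The main point is a height function on the space of lattices which is just a weighted count of the short vectors of a lattice and of its dual. Its contraction property follows from Minkowski's second theorem and a covering estimate. Exterior powers, and the inequalities of Eskin--Margulis--Mozes and Benoist--Quint that relate them, are not needed.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} 11P21, 11H55, 37A17.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real quadratic form is called irrational if it is not a multiple of a form with rational coefficients. Oppenheim conjectured, and Margulis \cite{Mar} proved, that a non-degenerate indefinite irrational form $\q$ in $n\ge3$ variables maps $\ZZ^n$ onto a dense subset of $\RR$. One may then ask how many integral vectors of length less than $T$ are mapped into a given interval. Building on Ratner's work on unipotent flows, Dani and Margulis \cite{DM} gave a sharp lower bound of order $T^{n-2}$. Eskin, Margulis and Mozes \cite{EMM} proved the matching upper bound when one of the two indices of the signature is at least $3$. The remaining signatures require Diophantine conditions and are treated in \cite{EMM2,Kim,KO}.

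The difficulty in the upper bound is that the count is an average of an \emph{unbounded} function on the space of lattices. In \cite{EMM} this function is controlled through the covolumes of sublattices of all ranks, which are tied together by a system of integral inequalities. The purpose of this paper is to show that, in the problem described next, it suffices to count lattice vectors.

\subsection{Joint values of a quadratic and a linear form}
Let $\q$ be a non-degenerate indefinite quadratic form and $\lin$ a nonzero linear form on $\RR^n$. Consider the following conditions.
\begin{enumerate}
\item[(A)] $\q$ is indefinite on $\ker\lin$.
\item[(B)] $\alpha\q+\beta\lin^2$ is irrational whenever $(\alpha,\beta)\ne(0,0)$.
\item[(C)] $\q$ is non-degenerate on $\ker\lin$, and its signature there is not $(2,2)$.
\end{enumerate}
The density of $(\q,\lin)(\ZZ^n)$ in $\RR^2$ was investigated by Dani and Margulis \cite{DM2} for $n=3$. Gorodnik \cite{Go} proved it for $n\ge4$ under (A) and (B). The quantitative problem concerns
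\[
\N_{T,I,J}(\q,\lin)=\#\{v\in\ZZ^n:\ \|v\|<T,\ \q(v)\in I,\ \lin(v)\in J\},
\]
where $\|\cdot\|$ is the Euclidean norm and $I,J$ are intervals.

\subsection{Statement of the result}
We prove the main theorem of Han, Lim and Mallahi-Karai \cite{HLM}.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and suppose that $(\q,\lin)$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}. There is a constant $C(\q,\lin)>0$ such that, for all bounded open intervals $I,J\subseteq\RR$,
\[
\lim_{T\to\infty}\frac{\N_{T,I,J}(\q,\lin)}{T^{n-3}}=C(\q,\lin)\,|I|\,|J|.
\]
\end{theorem}

\subsection{Strategy of proof}
The overall scheme is that of \cite{EMM,HLM}. One expresses the count as an average of a Siegel transform over an expanding piece of an orbit of $H=\SO(\q,\lin)^\circ$. Such pieces equidistribute, and a bound on a moment of order greater than $1$ allows one to test the equidistribution on Siegel transforms.

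In \cite{HLM} the moment bound is proved with the height function of Benoist and Quint \cite{BQ}, in the form used by Sargent \cite{Sar}. This requires a contraction estimate in every exterior power of $\RR^n$, and an inequality comparing sublattices of different ranks. We use instead
\[
Z(\Delta)=1+\sum_{0\ne v\in\Delta}\varphi(v/\delta)+\sum_{0\ne v\in\Delta^*}\varphi(v/\delta),
\]
where $\Delta^*$ is the dual lattice, $\varphi$ is a fixed weight on the unit cube, and $\delta$ is small. Put $m=n-3$. On average, one expansion step brings a vector of length $R\delta$ into the support of $\varphi(\cdot/\delta)$ with probability $O(R^{-m})$, and only if the vector lies near the cone $\q=\lin=0$. There are two cases.
\begin{itemize}
\item The vectors of $\Delta$ within reach span at most $m$ dimensions. The cone contains no subspace of dimension $m$, so only $O(R^{m-1/2}Z(\Delta))$ of them are near the cone at scale $R\delta$. This beats $R^{-m}$.
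\item They span more than $m$ dimensions. Since $m+1>n/2$, they are then far outnumbered by the short vectors of $\Delta^*$, which are already counted in $Z(\Delta)$.
\end{itemize}
Either way $Z$ contracts. This height function and this dichotomy are the new ingredients. They give a moment bound for some exponent greater than $1$, which is all that Theorem \ref{thm:main} needs; the bound in \cite{HLM} covers every exponent less than $2$.

Several other ideas are borrowed. Iterating a contraction inequality goes back to \cite{EMM}, as does the unfolding in Section \ref{sec:count}. The weight $\varphi$ measures only the component of a vector that is moved by $H$, as in \cite{BQ}. We contract along horospherical averages and obtain equidistribution from Shah's theorem, as is done for instance in \cite{KO}. The decomposition of $\Lie{sl}_n(\RR)$ used below is the one in \cite{HLM}. We normalize Siegel's formula by a dilation argument in the manner of Veech \cite{Ve}, which avoids the use of Siegel sets in \cite{HLM}.

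From homogeneous dynamics we quote only general theorems of Ratner and Shah on orbit closures and bounded test functions, collected in Theorem \ref{thm:RS}. No result of \cite{HLM}, \cite{EMM}, \cite{BQ} or \cite{Sar} is used.

\subsection{Outline of the paper}
Section \ref{sec:equi} fixes coordinates, states the moment bound and the resulting equidistribution theorem, and describes the orbit closures. In Section \ref{sec:siegel} we derive the equidistribution theorem from the moment bound. Section \ref{sec:bound}, which is the core of the paper, proves the moment bound. Theorem \ref{thm:main} is deduced in Section \ref{sec:count}.

\section{Equidistribution results}\label{sec:equi}

\subsection{Preliminaries: a normal form for the pair}
Put $m=n-3\ge2$. Write vectors of $\RR^n$ as
\[
v=(r,y,z,s)\in\RR\times\RR^m\times\RR\times\RR,
\]
and set $\bar v=(r,y,z,0)$, $V=\{s=0\}$ and $e=(0,0,0,1)$. We write $|\cdot|$ for the supremum norm. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ in Sections \ref{sec:siegel} and \ref{sec:bound} depend only on $n$, unless a subscript says otherwise.

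By (A) and (C), the space $\ker\lin$ has a basis in which $\q$ becomes
\[
Q(v)=2rz+Q_1(y),\qquad Q_1(y)=\sum_{i=1}^m\epsilon_iy_i^2,\quad \epsilon_i=\pm1.
\]
Add a vector $\q$-orthogonal to $\ker\lin$, scaled so that the resulting basis of $\RR^n$ has determinant $1$. Multiplying $\lin$ by a nonzero constant does not affect Theorem \ref{thm:main}. We may therefore assume that, for some $g_0\in\SL_n(\RR)$ and $c\in\RR$,
\[
\q=\q_0\circ g_0,\qquad\lin=\lin_0\circ g_0,\qquad\text{where}\quad \q_0(v)=Q(v)+cs^2,\quad\lin_0(v)=s.
\]
The signature $(p,p')$ of $Q$ on $V$ satisfies $p+p'=m+2$ and $\max(p,p')\ge3$. Hence $\min(p,p')<m$, that is,
\begin{equation}\label{eq:isotropic}
\text{$Q$ and $\lin_0$ do not both vanish on any subspace of dimension $m$.}
\end{equation}

Let $\X_n$ be the space of unimodular lattices in $\RR^n$. Call $\Lambda\in\X_n$ \emph{irrational} if no nonzero linear combination of $Q$ and $\lin_0^2$ takes only rational values on $\Lambda$. By (B), the lattice $g_0\ZZ^n$ is irrational.

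\subsection{Expanding translates}
Let $H=\SO(Q|_V)^\circ$, acting trivially on $e$. This is a non-compact group with simple Lie algebra, so it is generated by unipotent one-parameter subgroups. It preserves $Q$, $\q_0$, $\lin_0$ and the set of irrational lattices. For $T>0$ and $x\in\RR^m$, define elements of $H$ by
\begin{align*}
a_T(r,y,z,s)&=(r/T,\ y,\ Tz,\ s),\\
u_x(r,y,z,s)&=\Big(r,\ y+rx,\ z-\sum_i\epsilon_iy_ix_i-\tfrac r2Q_1(x),\ s\Big).
\end{align*}
Then $u_xu_{x'}=u_{x+x'}$ and $a_Tu_xa_T^{-1}=u_{Tx}$. The $u_x$ form the expanding horospherical subgroup of $a_2$ in $H$.

For $\Delta\in\X_n$, $\rho>0$ and $f\in C_c(\RR^n)$, put
\[
N(\Delta,\rho)=\#\{v\in\Delta:|v|\le\rho\},\qquad \widetilde f(\Delta)=\sum_{v\in\Delta}f(v).
\]
The Siegel transform $\widetilde f$ is continuous on $\X_n$. We shall prove the following two results.

\begin{theorem}\label{thm:moment}
There is $\theta>1$ such that, for every $\Lambda\in\X_n$ and every compact $B\subseteq\RR^m$,
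\[
\sup_{T\ge1}\int_B N(a_Tu_x\Lambda,1)^\theta\,dx<\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:equi}
Let $\Lambda\in\X_n$ be irrational. For all $f\in C_c(\RR^n\setminus\RR e)$ and $\psi\in C_c(\RR^m)$,
\[
\lim_{T\to\infty}\int_{\RR^m}\widetilde f(a_Tu_x\Lambda)\,\psi(x)\,dx=\int_{\RR^n}f\ \int_{\RR^m}\psi.
\]
\end{theorem}

Here are the facts that we quote, specialized to our group $H$.

\begin{theorem}[Ratner, Shah]\label{thm:RS}
Let $\Lambda=g\ZZ^n$ with $g\in\SL_n(\RR)$.
\begin{enumerate}
\item \textup{\cite{Ra}} There is a closed connected group $F$ with $H\le F\le\SL_n(\RR)$ such that $\overline{H\Lambda}=F\Lambda$, and this orbit carries an $F$-invariant probability measure $\mu$.
\item \textup{\cite[Proposition 3.2]{Sh1}} We have $g^{-1}Fg=\mathbf F(\RR)^\circ$, where $\mathbf F$ is a connected algebraic $\QQ$-group whose radical is unipotent.
\item \textup{\cite[Theorem 1.4]{Sh2}} For every bounded continuous $\Phi$ on $\X_n$ and every $\psi\in C_c(\RR^m)$,
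\[
\lim_{T\to\infty}\int_{\RR^m}\Phi(a_Tu_x\Lambda)\,\psi(x)\,dx=\int\Phi\,d\mu\ \int_{\RR^m}\psi.
\]
\end{enumerate}
\end{theorem}

Part (3) is Shah's theorem for the subgroup $H$ of $F$. It is stated in \cite{Sh2} along the powers of one element, say for $T=2^j$. The version above follows because $\mu$ is $a_t$-invariant and, for $\Phi\in C_c(\X_n)$, the family $\{\Phi\circ a_t:1\le t\le2\}$ is compact in the uniform norm.

\subsection{Intermediate subgroups}
Let $\langle\cdot,\cdot\rangle$ be the $H$-invariant symmetric bilinear form with $\langle v,v\rangle=Q(v)+s^2$. Let $G_e\simeq\SL_{n-1}(\RR)\ltimes\RR^{n-1}$ be the stabilizer of $e$ in $\SL_n(\RR)$. It is connected and acts transitively on $\RR^n\setminus\RR e$.

\begin{proposition}\label{prop:F}
If $\Lambda$ is irrational, then the group $F$ of Theorem \ref{thm:RS} contains $G_e$.
\end{proposition}

\begin{proof}
We first show that
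\begin{equation}\label{eq:noline}
\text{$F$ preserves no line in the space of quadratic forms on $\RR^n$.}
\end{equation}
The group $\mathbf F$ has no nontrivial characters, and $\mathbf F(\RR)^\circ$ is Zariski dense in it. So an $F$-invariant line would be fixed pointwise. The $\mathbf F$-fixed forms make up a subspace defined over $\QQ$, so $F$ would fix a nonzero form with rational values on $\Lambda$. But the $H$-invariant forms are the linear combinations of $Q$ and $\lin_0^2$, and $\Lambda$ is irrational. This proves \eqref{eq:noline}.

For $w\in V$ put $X_w(v)=\lin_0(v)w$ and $Y_w(v)=\langle w,v\rangle e$. Under $H$ we have
\[
\Lie{sl}_n(\RR)=\Lie h\oplus\Lie s\oplus\Lie t\oplus\Lie u.
\]
Here $\Lie h$ is the Lie algebra of $H$, the space $\Lie s$ consists of the traceless $Q$-self-adjoint endomorphisms of $V$, the line $\Lie t$ is spanned by $\diag(1,\dots,1,1-n)$, and $\Lie u=\{X_w+Y_{w'}\}\simeq V\oplus V$. The modules $\Lie t$, $V$ and $\Lie s$ are isomorphic to the spaces of $Q$-harmonic polynomials on $V$ of degrees $0$, $1$ and $2$. They are absolutely irreducible and have different dimensions. Hence the Lie algebra $\Lie f$ of $F$ is the sum of $\Lie h$, some of $\Lie s$ and $\Lie t$, and a submodule $\Lie w\subseteq\Lie u$.

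If $\Lie w\subseteq\{X_w\}$, then $F$ preserves $\RR\lin_0^2$, contrary to \eqref{eq:noline}. If $\Lie w=\Lie u$, we are done, because $\Lie u$ generates $\Lie{sl}_n(\RR)$. Otherwise, by Schur's lemma, $\Lie w=\{\xi X_w+Y_w:w\in V\}$ for some $\xi\in\RR$.

Suppose that $\xi\ne0$. For $S\in\Lie s$ we have $[S,\xi X_w+Y_w]=\xi X_{Sw}-Y_{Sw}$, and the generator of $\Lie t$ gives the bracket $\xi X_{nw}-Y_{nw}$. These do not lie in $\Lie w$ unless they vanish. Hence $\Lie f=\Lie h\oplus\Lie w$. This algebra annihilates $Q-\xi\lin_0^2$, contrary to \eqref{eq:noline}.

So $\xi=0$. Since $\Lie h\oplus\Lie t\oplus\{Y_w\}$ preserves $\RR Q$, we must have $\Lie s\subseteq\Lie f$. Thus $\Lie f$ contains $\Lie h\oplus\Lie s\oplus\{Y_w\}$, which is the Lie algebra of $G_e$.
\end{proof}

\section{Siegel's formula on the orbit closure}\label{sec:siegel}

In this section we deduce Theorem \ref{thm:equi} from Theorem \ref{thm:moment}. We begin with a classical count, which is also needed in the next section. Let
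\[
\Delta^*=\{v\in\RR^n:\langle v,\Delta\rangle\subseteq\ZZ\}.
\]
The Gram matrix of $\langle\cdot,\cdot\rangle$ is a signed permutation matrix, so $\Delta^*$ is an isometric copy of the usual dual lattice. We have $\Delta^{**}=\Delta$, and $(h\Delta)^*=h\Delta^*$ for $h\in H$.

\begin{lemma}\label{lem:minima}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Delta\in\X_n$ with respect to $|\cdot|$. Then $\lambda_1\cdots\lambda_n\asymp1$, and for all $\rho>0$,
\[
N(\Delta,\rho)\asymp\prod_{i=1}^n\max(1,\rho/\lambda_i),\qquad N(\Delta^*,\rho)\asymp\prod_{i=1}^n\max(1,\rho\lambda_i).
\]
In particular,
\begin{equation}\label{eq:doubling}
N(\Delta,R\rho)\ll R^nN(\Delta,\rho)\qquad(R\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Minkowski's second theorem. The lattice has a basis with $|b_i|\asymp\lambda_i$; for both facts see \cite[Chapters V and VIII]{Ca}. The matrix with columns $b_i/\lambda_i$ is bounded and has determinant of absolute value $\asymp1$, so its inverse is bounded too. Therefore $|\sum k_ib_i|\asymp\max|k_i|\lambda_i$, and the dual basis satisfies $|\sum k_ib_i^*|\asymp\max|k_i|/\lambda_i$. Counting the possible $k\in\ZZ^n$ gives the two estimates.
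\end{proof}

By \eqref{eq:doubling}, every $f\in C_c(\RR^n)$ satisfies $|\widetilde f|\ll_fN(\cdot,1)$.

\begin{proposition}\label{prop:siegel}
Let $\Lambda$ be irrational and let $\mu$ be as in Theorem \ref{thm:RS}. Then $N(\cdot,1)\in L^\theta(\mu)$, and
\[
\int\widetilde f\,d\mu=\int_{\RR^n}f\qquad\text{for all }f\in C_c(\RR^n\setminus\RR e).
\]
\end{proposition}

\begin{proof}
Take a nonnegative $f_0\in C_c(\RR^n)$ equal to $1$ on $\{|v|\le1\}$. Theorem \ref{thm:RS}(3) and Theorem \ref{thm:moment} bound $\int\min(\widetilde f_0,M)^\theta\,d\mu$ independently of $M$. Since $N(\cdot,1)\le\widetilde f_0$, the first claim follows.

Consequently $f\mapsto\int\widetilde f\,d\mu$ is a Radon measure on $\RR^n\setminus\RR e$. By Proposition \ref{prop:F} it is invariant under the transitive group $G_e$, so it is $\kappa$ times Lebesgue measure for some $\kappa\ge0$. Put $f_R(v)=R^{-n}f(v/R)$. As $R\to\infty$, the Riemann sums $\widetilde{f_R}(\Delta)$ tend to $\int f$ for every $\Delta\in\X_n$. By \eqref{eq:doubling} they are $O_f(N(\Delta,1))$. Dominated convergence gives $\kappa\int f=\int f$, so $\kappa=1$.
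\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Apply Theorem \ref{thm:RS}(3) to $\Phi=\max(-M,\min(\widetilde f,M))$. We have
\[
|\widetilde f-\Phi|\ll_fM^{1-\theta}N(\cdot,1)^\theta.
\]
By Theorem \ref{thm:moment} and Proposition \ref{prop:siegel}, replacing $\Phi$ by $\widetilde f$ changes both sides by $O_{f,\psi,\Lambda}(M^{1-\theta})$, uniformly in $T\ge1$. Let $M\to\infty$ and use the formula in Proposition \ref{prop:siegel}.
\end{proof}

\section{Upper bounds for horospherical averages}\label{sec:bound}

In this section we prove Theorem \ref{thm:moment}. Let $D=[-1,1]^m$, and let $\tau\ge3$ be a parameter to be fixed later. For a nonnegative Borel function $\Phi$ on $\RR^n$ or on $\X_n$, put
\[
A\Phi(\,\cdot\,)=2^{-m}\int_D\Phi(a_\tau u_x\,\cdot\,)\,dx.
\]
We use the following standard consequence of the Remez inequality \cite{BG}. If a real polynomial $P$ of degree at most $2$ on $\RR^m$ has a coefficient of absolute value at least $1$, then
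\begin{equation}\label{eq:remez}
\vol\{x\in D:|P(x)|\le\eta\}\ll\eta^{1/2}\qquad(\eta>0).
\end{equation}

\subsection{A weight on vectors}
Define $\varphi:\RR^n\to[0,\infty]$ by
\[
\varphi(v)=\begin{cases}|\bar v|^{-1/4}&\text{if }|v|\le1,\\ 0&\text{otherwise.}\end{cases}
\]
Choose $C_0=C_0(n)\ge1$ such that $(a_\tau u_x)^{-1}$ has operator norm at most $C_0\tau$ for all $x\in D$. Put
\[
\Xi=\{v\in\RR^n:|Q(v)|\le n,\ |\lin_0(v)|\le1\}.
\]
This set is $H$-invariant and contains the support of $\varphi$. Hence, for $x\in D$,
\begin{equation}\label{eq:reach}
\varphi(a_\tau u_xv)\ne0\quad\Longrightarrow\quad v\in\Xi\ \text{ and }\ |v|\le C_0\tau.
\end{equation}

\begin{lemma}\label{lem:vector}
\begin{enumerate}
\item If $|v|\le1$, then $A\varphi(v)\ll\tau^{-1/4}\varphi(v)$.
\item If $|v|>1$, then $A\varphi(v)\ll\min(\tau^{-1/4},|v|^{-m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z$-coordinate of $a_\tau u_xv$ is $\tau P(x)$, where $P(x)=z-\sum\epsilon_iy_ix_i-\frac r2Q_1(x)$. This polynomial has a coefficient of absolute value at least $|\bar v|/2$. By \eqref{eq:remez},
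\begin{equation}\label{eq:contract}
A\varphi(v)\le\int_D|\tau P(x)|^{-1/4}\,dx\ll\tau^{-1/4}|\bar v|^{-1/4}.
\end{equation}
This proves (1).

For (2), we may assume that $|a_\tau u_xv|\le1$ for some $x\in D$. Then $|s|\le1$, so $|\bar v|>1$, and \eqref{eq:contract} gives $A\varphi(v)\ll\tau^{-1/4}$. This also gives the second bound when $|v|\ll1$. All coordinates of $u_xv$ other than $r$ have absolute value at most $1$, so $|v|\ll\max(1,|r|)$. Thus $|r|\gg|v|$ once $|v|$ exceeds a suitable constant. In that case the $y$-coordinate gives
\[
A\varphi(v)\le\int_{\{x\,:\,|y+rx|\le1\}}|y+rx|^{-1/4}\,dx\ll|r|^{-m}\ll|v|^{-m}.\qedhere
\]
\end{proof}

\subsection{Two counting estimates}
The first estimate is where we use \eqref{eq:isotropic}.

\begin{lemma}\label{lem:cover}
Let $L\subseteq\RR^n$ be a subspace of dimension $m$, and let $R\ge1$. Then $\{v\in L\cap\Xi:|v|\le R\}$ can be covered by $O(R^{m-1/2})$ sets of diameter at most $1$.
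\end{lemma}

\begin{proof}
Use Euclidean orthonormal coordinates on $L$. By \eqref{eq:isotropic} and the compactness of the set of orthonormal $m$-frames, one of the quadratic forms $Q|_L$ and $\lin_0^2|_L$ has a coefficient of absolute value $\gg1$. Call it $P$.

Choose a maximal subset of the given set whose points have mutual Euclidean distances at least $1/2$. The balls of radius $1/2$ around these points cover the given set. The open balls of radius $1/4$ in $L$ around them are disjoint, and they lie in a region of the form
\[
\{v\in L:\|v\|\ll R,\ |P(v)|\ll R\}.
\]
Rescaling by a factor $\asymp1/R$ and applying \eqref{eq:remez} with $\eta\asymp1/R$, we see that this region has volume $O(R^{m-1/2})$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Delta\in\X_n$ and $0<\rho\le1/\delta$. If $\Delta$ contains $m+1=n-2$ linearly independent vectors with $|v|\le\rho$, then
\[
N(\Delta,\rho)\ll\rho^{n-2}\delta^{-2}N(\Delta^*,\delta).
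\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minima},
\[
\frac{N(\Delta,\rho)}{N(\Delta^*,\delta)}\asymp\prod_{i=1}^n\frac{\max(\lambda_i,\rho)}{\max(1,\delta\lambda_i)}.
\]
Since $\lambda_{n-2}\le\rho$, the first $n-2$ factors are at most $\rho$. The last two are at most $1/\delta$.
\end{proof}

\subsection{The height function and its contraction}
For $\delta>0$ define $Z=Z_\delta:\X_n\to[1,\infty]$ by
\[
Z(\Delta)=1+\sum_{0\ne v\in\Delta}\varphi(v/\delta)+\sum_{0\ne v\in\Delta^*}\varphi(v/\delta).
\]
Since $\varphi\ge1$ on $\{|v|\le1\}$, we have
\begin{equation}\label{eq:ZN}
Z(\Delta)=Z(\Delta^*)\ge\max\big(N(\Delta,\delta),\,N(\Delta^*,\delta)\big).
\end{equation}

\begin{proposition}\label{prop:contraction}
There are $\tau\ge3$ and $C_1\ge1$, depending only on $n$, such that for all $0<\delta\le\tau^{-n}$ and all $\Delta\in\X_n$,
\begin{enumerate}
\item $AZ(\Delta)\le\frac14Z(\Delta)+1$;
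\item $Z(a_\tau u_x\Delta)\le C_1Z(\Delta)$ for every $x\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\tau\ge C_0$ and put $\rho=C_0\tau\delta$, so that $\rho\le1\le1/\delta$. Since duality commutes with $H$,
\[
AZ(\Delta)=1+\Sigma(\Delta)+\Sigma(\Delta^*),\qquad\text{where}\quad\Sigma(\Delta)=\sum_{0\ne v\in\Delta}A\varphi(v/\delta).
\]
We claim that for every $\Delta\in\X_n$,
\begin{equation}\label{eq:claim}
\Sigma(\Delta)\ll\tau^{-1/(16m)}Z(\Delta).
\end{equation}
Applying this to $\Delta$ and $\Delta^*$, and fixing $\tau$ large enough, gives (1).

By Lemma \ref{lem:vector}(1), the vectors with $|v|\le\delta$ contribute $O(\tau^{-1/4}Z(\Delta))$ to $\Sigma(\Delta)$. By \eqref{eq:reach}, all other contributing vectors lie in
\[
E=\{v\in\Delta:\ \delta<|v|\le\rho,\ v/\delta\in\Xi\}.
\]

\smallskip\noindent\emph{Case 1: $E$ lies in a subspace of dimension $m$.}
A set of diameter at most $\delta$ contains at most $N(\Delta,\delta)\le Z(\Delta)$ points of $\Delta$, as one sees by taking differences. For $R=1,2,4,\dots$, Lemma \ref{lem:cover} therefore shows that $E$ has $O(R^{m-1/2}Z(\Delta))$ elements with $R<|v|/\delta\le2R$. By Lemma \ref{lem:vector}(2), each of them contributes at most a constant times
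\[
\min(\tau^{-1/4},R^{-m})\le(\tau^{-1/4})^{\frac1{4m}}(R^{-m})^{1-\frac1{4m}}=\tau^{-1/(16m)}R^{-m+1/4}.
\]
The sum of $R^{-1/4}$ over $R=1,2,4,\dots$ converges, so \eqref{eq:claim} follows.

\smallskip\noindent\emph{Case 2: $E$ contains $m+1$ linearly independent vectors.}
By Lemma \ref{lem:dual} and \eqref{eq:ZN},
\[
\#E\le N(\Delta,\rho)\ll\tau^{n-2}\delta^{n-4}Z(\Delta)\le\tau^{-2}Z(\Delta),
\]
because $n\ge5$ and $\delta\le\tau^{-n}$. Each element of $E$ contributes $O(1)$ by Lemma \ref{lem:vector}(2), so \eqref{eq:claim} holds again.

\smallskip
For (2), let $h=a_\tau u_x$ and suppose that $\varphi(hv)\ne0$. Then $|s|\le1$ and $|v|\le C_0\tau$. Moreover,
\[
\varphi(hv)=|h\bar v|^{-1/4}\le(C_0\tau)^{1/4}|\bar v|^{-1/4}\le(C_0\tau)^{1/4}\max(\varphi(v),1).
\]
Apply this to $v/\delta$ and sum over the nonzero vectors of $\Delta$ and $\Delta^*$. Using \eqref{eq:doubling} and \eqref{eq:ZN}, we get
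\[
Z(h\Delta)\le(C_0\tau)^{1/4}\big(Z(\Delta)+N(\Delta,\rho)+N(\Delta^*,\rho)\big)\ll\tau^{n+1}Z(\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Take $\tau$ and $C_1$ from Proposition \ref{prop:contraction}, and choose $\theta\in(1,2)$ with $C_1^{\theta-1}\le2$. Given $\Lambda$, choose $\delta\le\tau^{-n}$ smaller than $|v|$ for every nonzero $v$ in $\Lambda$ or $\Lambda^*$. Then $Z(\Lambda)=1$. The two parts of the proposition give
\[
A(Z^\theta)\le(C_1Z)^{\theta-1}AZ\le\tfrac12Z^\theta+2Z^{\theta-1}\le\tfrac34Z^\theta+16,
\]
where the last step follows by considering $Z\ge8$ and $Z<8$ separately. By induction, $A^j(Z^\theta)(\Lambda)\le64$ for all $j\ge1$.

Now $A^j(Z^\theta)(\Lambda)$ is the average of $Z^\theta(h\Lambda)$ over $x_1,\dots,x_j\in D$, where
\[
h=a_\tau u_{x_j}\cdots a_\tau u_{x_1}=a_{\tau^j}u_{x_1+x'},\qquad x'=\frac{x_2}{\tau}+\dots+\frac{x_j}{\tau^{j-1}}.
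\]
Since $\tau\ge3$, we have $|x'|\le1/2$. For fixed $x_2,\dots,x_j$, the range of $x_1+x'$ therefore contains $\frac12D$. Hence
\[
\int_{\frac12D}Z(a_{\tau^j}u_x\Lambda)^\theta\,dx\le64\cdot2^m.
\]
For $\tau^{j-1}\le T\le\tau^j$, the estimates \eqref{eq:doubling} and \eqref{eq:ZN} give
\[
N(a_Tu_x\Lambda,1)\le N(a_{\tau^j}u_x\Lambda,\tau)\ll(\tau/\delta)^nZ(a_{\tau^j}u_x\Lambda).
\]
This proves the theorem for $B=\frac12D$. In general, cover $B$ by finitely many cubes $x_0+\frac12D$ and apply this case to the lattices $u_{x_0}\Lambda$.
\end{proof}

\begin{remark}
When the signature of $\q$ on $\ker\lin$ is $(2,2)$, we have $m=2$, and Lemma \ref{lem:cover} fails for the totally isotropic planes in $V$. Counterexamples to the asymptotic formula in low signature are discussed in \cite[Section 6]{HLM}.
\end{remark}

\section{Passage from dynamics to counting}\label{sec:count}

In this section we deduce Theorem \ref{thm:main} from Theorem \ref{thm:equi}. The map $(\q_0,\lin_0)$ is a submersion at every point of the cone $\{v\ne0:\q_0(v)=\lin_0(v)=0\}$. Let $\omega$ be the Gelfand--Leray measure on this cone, determined by $dv=d\omega\,d\q_0\,d\lin_0$. It is a nonzero $H$-invariant Radon measure on $\RR^n\setminus\{0\}$, and $\omega(tE)=t^m\omega(E)$ for $t>0$.

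On $\{r\ne0\}$ we may take $r$, $x=-y/r$, $\zeta=\q_0(v)$ and $s$ as coordinates. In these coordinates Lebesgue measure is
\[
d\sigma=\tfrac12|r|^{m-1}\,dr\,dx\,d\zeta\,ds.
\]
So the restriction of $\omega$ to $\{r\ne0\}$ is the image of $\frac12|r|^{m-1}\,dr\,dx$ under
\[
\gamma(r,x)=\big(r,\ -rx,\ -\tfrac r2Q_1(x),\ 0\big).
\]

\begin{proposition}\label{prop:count}
Let $\Lambda\in\X_n$ be irrational. For every $\Phi\in C_c\big((\RR^n\setminus\{0\})\times\RR^2\big)$,
\[
\lim_{T\to\infty}T^{-m}\sum_{0\ne v\in\Lambda}\Phi\big(v/T,\q_0(v),\lin_0(v)\big)=\int\Phi(w,\zeta,s)\,d\omega(w)\,d\zeta\,ds.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\sigma_T$ be the measure on $(\RR\setminus\{0\})\times\RR^m\times\RR^2$ that puts mass $T^{-m}$ at the point $(r/T,-y/r,\q_0(v),s)$ for each $v\in\Lambda$ with $r\ne0$. We show that $\sigma_T\to\sigma$ on compactly supported continuous functions.

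Take $\eta\in C_c((\RR\setminus\{0\})\times\RR^2)$ and $\psi,\chi\in C_c(\RR^m)$, with $\chi\ge0$ and $\int\chi=1$. Put
\[
f(v)=|r|^m\,\eta(r,\q_0(v),s)\,\chi(y).
\]
This function is continuous with compact support in $\{r\ne0\}$, and $\int f\int\psi=\int\eta(r,\zeta,s)\psi(x)\,d\sigma$. The substitution $y'=y+rx$ gives the identity
\[
\int\widetilde f(a_Tu_x\Lambda)\psi(x)\,dx=T^{-m}\sum_{v\in\Lambda,\ r\ne0}\eta\big(r/T,\q_0(v),s\big)\int\chi(y')\,\psi\Big(\frac{y'-y}{r}\Big)\,dy'.
\]
By Theorem \ref{thm:equi}, this tends to $\int\eta\psi\,d\sigma$.

In every nonzero term, $|r|\gg_\eta T$. The last integral is therefore $\psi(-y/r)+o(1)$, uniformly in $v$, and it vanishes unless $-y/r$ lies in a fixed compact set. Choosing $\eta,\psi\ge0$ equal to $1$ on large compact sets, we first see that $\sigma_T(K)$ stays bounded as $T\to\infty$, for every compact $K$. For general $\eta$ and $\psi$, the errors $o(1)$ then have a negligible sum, so
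\[
\int\eta\psi\,d\sigma_T\longrightarrow\int\eta\psi\,d\sigma.
\]
By the Stone--Weierstrass theorem, $\sigma_T\to\sigma$.

\smallskip\noindent\emph{Step 2.} Suppose that $\Phi$ is supported in $\{r\ne0\}\times\RR^2$. For $r\ne0$ we have
\[
v=\gamma(r,-y/r)+\big(0,\ 0,\ Q(v)/(2r),\ s\big).
\]
Hence $v/T=\gamma(r/T,-y/r)+O(1/T)$ as long as $(r/T,-y/r,\q_0(v),s)$ stays in a compact subset of $(\RR\setminus\{0\})\times\RR^m\times\RR^2$. Only such vectors contribute to the sum in the proposition, or to $\int\Phi(\gamma(r,x),\zeta,s)\,d\sigma_T$. By the uniform continuity of $\Phi$ and Step 1, these two quantities have the same limit, namely $\int\Phi\,d\omega\,d\zeta\,ds$.

\smallskip\noindent\emph{Step 3.} For $h\in H$, Step 2 applies to the irrational lattice $h\Lambda$. Since $\omega$ is $H$-invariant, the proposition holds for $\Phi$ supported in $h^{-1}\{r\ne0\}\times\RR^2$. As $V$ is irreducible, the sets $h^{-1}\{r\ne0\}$ cover $\RR^n\setminus\RR e$. The proposition also holds for $\Phi$ supported in $(\RR^n\setminus V)\times\RR^2$: a nonzero term would require $|\lin_0(v)|$ to be both $\gg_\Phi T$ and $\ll_\Phi1$, so both sides vanish for large $T$. A partition of unity completes the proof.
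\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega=g_0\{v:\|v\|<1\}$ and $E=\Omega\setminus\frac12\Omega$. The sets $t\,\partial\Omega$, $1\le t\le2$, are disjoint, lie in a compact subset of $\RR^n\setminus\{0\}$, and have $\omega$-measure $t^m\omega(\partial\Omega)$. Hence $\omega(\partial\Omega)=0$. So $E\times I\times J$ is relatively compact in $(\RR^n\setminus\{0\})\times\RR^2$, and its boundary is null for $d\omega\,d\zeta\,ds$.

Write $\N_T=\N_{T,I,J}(\q,\lin)$ and $M(T)=T^{-m}(\N_T-\N_{T/2})$. Proposition \ref{prop:count}, applied to $\Lambda=g_0\ZZ^n$, gives
\[
\lim_{T\to\infty}M(T)=\omega(E)\,|I|\,|J|.
\]
Since $M(T)=0$ for $T\le1$, the function $M$ is bounded on $(0,\infty)$. Summing over dyadic shells, and allowing for the zero vector, we obtain by dominated convergence
\[
\frac{\N_T}{T^m}=\sum_{j\ge0}2^{-jm}M(2^{-j}T)+O(T^{-m})\ \longrightarrow\ \frac{\omega(E)}{1-2^{-m}}\,|I|\,|J|.
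\]
The set $E$ meets every ray of the cone in an interval of positive length, so $0<\omega(E)<\infty$. As $m=n-3$, the theorem holds with $C(\q,\lin)=\omega(E)/(1-2^{-m})$.
\end{proof}

\end{document}
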